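\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Neumann systems for the Davey-Stewartson I equation and the density of periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Ma and Zhou reduced the Davey-Stewartson I equation to three Liouville integrable systems of Neumann type with $N$ eigenvalues, and solved them for $N=2$. We extend these systems to a constraint with $m$ components and integrate them for all $m$ and $N$. For the original systems and every $N$, the $4N-2$ spatial wave numbers are independent functions of the eigenvalues and the initial values. Hence the data which give solutions periodic in both $x$ and $y$ are dense. As $m$ varies, the systems produce, up to a gauge, all finite-gap solutions defined by positive line bundles on dividing curves. Each of these is a limit of solutions of the same genus which are periodic in $x$, $y$ and $t$. Such triply periodic solutions exist in every genus for any three prescribed periods.
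\end{abstract}

\section{Introduction}

The Davey-Stewartson I (DSI) equation
\begin{equation}\label{DS}
\begin{aligned}
&-\I u_t=u_{xx}+u_{yy}+2|u|^2u+2(v_1+v_2)u,\\
&v_{1,x}-v_{1,y}=v_{2,x}+v_{2,y}=-(|u|^2)_x
\end{aligned}
\end{equation}
is an integrable model for packets of water waves \cite{DS}. Its theta function solutions were constructed by Malanyuk \cite{Mal} and Kalla \cite{Kal}. In general they are only quasi-periodic.

Zhou, Ma and Zhou \cite{ZMZ} applied Cao's nonlinearization \cite{Cao} to a $3\times3$ Lax system for (\ref{DS}). They obtained three commuting Hamiltonian systems with a Neumann constraint, depending on $N$ real eigenvalues, and proved their Liouville integrability. A Bargmann version is given in \cite{ZM}. For $N=2$ they found an elliptic solution whose modulus is a line wave, and they asked for more general periodic solutions. They also noted that the constraint selects only some solutions of (\ref{DS}).

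Systems of this kind are linearized on Jacobians \cite{AHP,AHH,Dub}. This does not decide periodicity, which requires the periods of several Abelian differentials to be commensurable. For the KdV equation the question is answered by the nondegeneracy of the map from branch points to wave numbers and frequencies \cite{BK}. In 1+2 dimensions, periodicity in the two space variables was studied in \cite{Kri,GS}, and recently for small KP waves in \cite{LYY}. There the curve is free to move in the whole moduli space, whereas the curves of \cite{ZMZ} are trigonal. We know of no earlier density result for these constrained solutions, or for solutions periodic in all three variables.

In this paper the integrability theorem of \cite{ZMZ} is extended to $m$ components (Theorems \ref{thm:H} and \ref{thm:int}), and the generic trajectory is found for all $m$ and $N$ (Theorem \ref{thm:direct}). Conversely, every finite-gap solution of the class defined in Section 4 comes, up to a gauge, from such a system (Theorem \ref{thm:converse}). The main results are Theorems \ref{thm:double} and \ref{thm:triple}. The first says that doubly periodic solutions are dense in the original systems of \cite{ZMZ} for every $N$. The second says that solutions periodic in $x$, $y$ and $t$ are dense among the finite-gap solutions of every genus.

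Sections 2--4 use standard tools, and the theta formula for $u$ is that of \cite{Mal,Kal}. Testing a period map near a nodal curve is a method known from the theory of constant mean curvature and minimal tori \cite{EKT,Car}.

We start from the following block form of the Lax system of \cite{Z1,Z2}. Let $f,g$ be row vectors in $\C^m$, and put $v_1=2ff^*$, $v_2=2gg^*$. The system is $\phi_s=U^s\phi$ $(s=x,y,t)$, where
\begin{equation}\label{Lax}
\begin{gathered}
U^x=\begin{pmatrix}\I\lambda&0&\I f\\0&\I\lambda&\I g\\ \I f^*&\I g^*&0\end{pmatrix},\qquad
U^y=\begin{pmatrix}\I\lambda&u&\I f\\-\bar u&-\I\lambda&-\I g\\ \I f^*&-\I g^*&0\end{pmatrix},\\
U^t=\begin{pmatrix}
-2\I\lambda^2+\I|u|^2+\I v_1&-2u\lambda+\I u_y&-2\I f\lambda-2f_y\\
2\bar u\lambda+\I\bar u_y&2\I\lambda^2-\I|u|^2-\I v_2&2\I g\lambda-2g_y\\
-2\I f^*\lambda+2f^*_y&2\I g^*\lambda+2g^*_y&-2\I(f^*f-g^*g)\end{pmatrix}.
\end{gathered}
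\end{equation}
We need two parts of its compatibility conditions.

(1) The $(x,y)$ condition gives
\begin{equation}\label{xy}
u_x=2fg^*,\qquad f_y=f_x+ug,\qquad g_y=-g_x-\bar uf.
\end{equation}
These imply the second line of (\ref{DS}), and also $2(f_yg^*-fg_y^*)=u_{xx}+(v_1+v_2)u$.

(2) The $(1,2)$ entry of the $(y,t)$ condition gives
\[
-\I u_t=u_{yy}+2|u|^2u+(v_1+v_2)u+2(f_yg^*-fg^*_y).
\]
Together they give the DSI equation.

\section{Nonlinearization and Hamiltonians}

Let $m\ge1$, $N\ge2$ and $r=m+2$. Take real diagonal matrices
\[
A=\diag(a_1,\dots,a_r),\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_N),
\]
where $a_1=a_2=1$, the numbers $a_2,\dots,a_r$ are distinct, and $\lambda_1<\dots<\lambda_N$. The systems of \cite{ZMZ} are the case $m=1$, $a_3=0$.

Let $\Phi=(\phi_{j\alpha})$ be a complex $r\times N$ matrix with columns $\phi_\alpha$ and rows $\Phi_j^T$. Write $\ip{V}{W}=V^*W$ and $\Omega_j=\ip{\Phi_j}{\Phi_j}$. The Poisson bracket is defined by $\{\phi_{j\alpha},\bar\phi_{j\alpha}\}=-\I$. The phase space is
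\[
S=\{\Phi\mid \ip{\Phi_1}{\Phi_2}=0,\ \Omega_1\ne\Omega_2\}.
\]
The real and imaginary parts of the constraint have bracket $(\Omega_1-\Omega_2)/2$, so $S$ is symplectic, of dimension $2(rN-1)$. It has two connected components, which are exchanged by $\Phi_1\leftrightarrow\Phi_2$. We denote by $\cS$ the space of all pairs $(\Lambda,\Phi)$ with $\Phi\in S$.

Define
\begin{equation}\label{L}
L(\lambda)=A+\sum_{\alpha=1}^N\frac{\phi_\alpha\phi_\alpha^*}{\lambda-\lambda_\alpha}.
\end{equation}
For large $\lambda$, the matrix $\lambda(L-1)$ acts on the spectral subspace of the two eigenvalues near $1$. This action tends to the upper left $2\times2$ block of $\Phi\Phi^*$, which has simple eigenvalues when $\Phi$ is near $S$. Hence the eigenvalues $\mu_j$ and eigenprojections $\Pi_j$ of $L$ are holomorphic at $\lambda=\infty$. On $S$,
\begin{equation}\label{Pi}
\mu_j=a_j+\frac{\Omega_j}{\lambda}+O(\lambda^{-2}),\qquad
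\Pi_j=E_j+\frac{\I[Q,E_j]}{\lambda}+O(\lambda^{-2}),
\end{equation}
where $E_j$ are the diagonal matrix units and $Q$ is Hermitian. Put
\begin{equation}\label{ufg}
u=2Q_{12},\qquad f_l=-\I Q_{1,l+2},\qquad g_l=-\I Q_{2,l+2}.
\end{equation}
The first two orders of $[L,\Pi_j]=0$ give
\begin{equation}\label{constr}
\begin{gathered}
f_l=\frac{\ip{\Phi_{l+2}}{\Phi_1}}{1-a_{l+2}},\qquad g_l=\frac{\ip{\Phi_{l+2}}{\Phi_2}}{1-a_{l+2}},\\
u=\frac{2\I}{\Omega_1-\Omega_2}\Big(\ip{\Phi_2}{\Lambda\Phi_1}+\sum_{l}(1-a_{l+2})f_l\bar g_l\Big).
\end{gathered}
\end{equation}
For $m=1$, $a_3=0$ these are the constraints of \cite{ZMZ}.

Introduce the vectors of polynomials
\[
q^x=(\lambda,\lambda,0,\dots,0),\quad q^y=(\lambda,-\lambda,0,\dots,0),\quad q^t=(-2\lambda^2,2\lambda^2,0,\dots,0).
\]
Let $H^s$ be the coefficient of $\lambda^{-1}$ in $-\sum_jq_j^s\mu_j$.

\begin{theorem}\label{thm:H}
The flows of $H^x,H^y,H^t$ preserve $S$, commute, and are complete on $S$. Their equations are $\phi_{\alpha,s}=U^s(\lambda_\alpha)\phi_\alpha$, with the constraints (\ref{constr}). Every joint trajectory gives a smooth solution of (\ref{DS}) on $\R^3$.
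\end{theorem}

\begin{proof}
Lemma 2 of \cite{ZMZ} holds for matrices of any size. It says that all the functions $\tr L^k(\lambda)$ commute with each other. Since $a_1=a_2$, it also says that they commute with $\ip{\Phi_1}{\Phi_2}$ and its conjugate. The same is then true of the $\mu_j(\lambda)$. So the flows commute and preserve $S$ and the $\Omega_j$. The level sets of $(\Omega_1,\dots,\Omega_r)$ in $S$ are compact, which gives completeness.

Since $\partial\mu_j/\partial\bar\phi_\alpha=\Pi_j\phi_\alpha/(\lambda-\lambda_\alpha)$, the equations $\I\phi_{\alpha,s}=\partial H^s/\partial\bar\phi_\alpha$ read $\phi_{\alpha,s}=\widetilde U^s(\lambda_\alpha)\phi_\alpha$. Here
\begin{equation}\label{U}
\widetilde U^s=\I\Big(\sum_jq^s_j\Pi_j\Big)_+
\end{equation}
and $+$ denotes the polynomial part. This matrix is anti-Hermitian for real $\lambda$, so $L_s-[\widetilde U^s,L]$ has no finite pole. It is $O(1/\lambda)$ because the $\Pi_j$ commute with $L$. Therefore it vanishes, and $\Pi_{j,s}=[\widetilde U^s,\Pi_j]$. Taking polynomial parts gives the zero curvature equations for the $\widetilde U^s$.

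By (\ref{Pi}), $\widetilde U^s$ agrees with $U^s$, except possibly for the constant term of $\widetilde U^t$. That term is $-2\I\pi$, where $\pi$ is the coefficient of $\lambda^{-2}$ in $\Pi_1-\Pi_2$. The diagonal blocks of $\pi$ follow from $\Pi_j^2=\Pi_j$. The other blocks follow from $[E_1-E_2,\pi]=-\partial_yU^y$, which is the $\lambda^{-1}$ term of the $y$-equation for $\Pi_1-\Pi_2$. The result is the constant term in (\ref{Lax}).
\end{proof}

We say that these solutions are \emph{generated by a Neumann system}.

\section{Integrability}

The coefficients of the polynomial
\[
\cP(\lambda,\mu)=\det(\lambda-\Lambda)\det(\mu-L(\lambda))=\det\begin{pmatrix}\mu-A&\Phi\\ \Phi^*&\lambda-\Lambda\end{pmatrix}
\]
are real conserved integrals in involution. Its discriminant with respect to $\mu$ is
\[
\Delta(\lambda)=\det(\lambda-\Lambda)^{2r-2}\prod_{j<k}(\mu_j-\mu_k)^2 .
\]
By (\ref{Pi}), the degree of $\Delta$ is exactly $2M$, where $M=(r-1)N-1$. Let $\cS^\circ\subset\cS$ be the set where all its roots are simple. Since $\Delta\ge0$ on $\R$, these roots are then $M$ points $\beta_1,\dots,\beta_M$ in the upper half plane and their conjugates.

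\begin{lemma}\label{lem:generic}
(1) For each $\Lambda$, the set $\cS^\circ$ meets $S$ in a dense open subset. In each component of $S$ there are points of this subset where the functions $|\phi_\alpha|^2$ and $\im\beta_e$ have independent differentials.

(2) For $m=1$, the map $(\Lambda,\Phi)\mapsto(\beta_1,\dots,\beta_M)\in\C^M$ is a submersion on a dense open subset of $\cS$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\Omega_1>\Omega_2$. Take $\Phi_1$ with no zero entry, and $\Phi_j=\delta\Phi_j'$ for $j\ge2$, with $\Phi_2'\perp\Phi_1$. At $\delta=0$,
\[
L=\diag(\eta,a_2,\dots,a_r),\qquad \eta=1+\sum_\alpha\frac{|\phi_{1\alpha}|^2}{\lambda-\lambda_\alpha}.
\]
The equation $\eta=a_j$ has $N-1$ simple real roots for $j=2$, and $N$ for each $j\ge3$. Call these $M$ distinct numbers $c_e$. If $\eta(c_e)=a_j$, put
\[
b_e=\sum_\alpha\frac{\phi_{1\alpha}\bar\phi'_{j\alpha}}{c_e-\lambda_\alpha}.
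\]
As a rational function of $c_e$, this sum has a numerator of degree at most $N-1$, or at most $N-2$ if $j=2$. By interpolation, the $b_e$ are coordinates in place of $\Phi_2',\dots,\Phi_r'$. Choose all $b_e\ne0$.

For $\lambda=c_e+\delta\xi$, two eigenvalues of $L$ are near $a_j$. On their spectral subspace, $(L-a_j)/\delta$ is analytic in $\delta$, and at $\delta=0$ it equals
\[
\begin{pmatrix}\eta'(c_e)\xi&b_e\\ \bar b_e&0\end{pmatrix}.
\]
This matrix has discriminant $\eta'(c_e)^2\xi^2+4|b_e|^2$. By the implicit function theorem, $\Delta$ has the roots
\[
\beta_e=c_e+2\I\delta\,|b_e/\eta'(c_e)|+O(\delta^2)
\]
and their conjugates, and $(\beta_e-c_e)/\delta$ is analytic in all the parameters. For small $\delta>0$ these are $2M$ distinct roots, hence all of them.

At $\delta=0$ the functions $|\phi_\alpha|^2$ and $\delta^{-1}\im\beta_e$ become $|\phi_{1\alpha}|^2$ and $2|b_e/\eta'(c_e)|$, which are independent. They remain independent for small $\delta$.

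If $m=1$, the $c_e$ are the zeros and poles of $(\eta-a_3)/(\eta-1)$. Together with $\Omega_1$ they determine $\eta$, so they can be varied freely by varying $\lambda_\alpha$ and $|\phi_{1\alpha}|^2$. Thus $(\re\beta_e,\delta^{-1}\im\beta_e)$ is a submersion at $\delta=0$, and so for small $\delta$.

Finally, the coefficients of the monic multiple of $\Delta$ are real analytic on each component of $S$ and of $\cS$. Hence simplicity of the roots and maximality of the rank hold on dense open subsets.
\end{proof}

\begin{theorem}\label{thm:int}
For all $m\ge1$ and $N\ge2$, the systems of Theorem \ref{thm:H} are completely integrable on $S$ in the Liouville sense.
\end{theorem}

\begin{proof}
The $N+M=rN-1$ functions in Lemma \ref{lem:generic}(1) are locally functions of the coefficients of $\cP$. Indeed, $|\phi_\alpha|^2$ is a residue of $\tr L$. So some $rN-1$ of these coefficients are independent at one point. By analyticity and the symmetry $\Phi_1\leftrightarrow\Phi_2$, they are independent on a dense open subset of $S$. They are in involution, and their flows are complete because they preserve the $\Omega_j$.
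\end{proof}

\begin{lemma}\label{lem:curve}
On $\cS^\circ$, the curve $\cP=0$ in $\mathbb P^1\times\mathbb P^1$ is irreducible, and its only singularity is a node at $(\infty,1)$. Its normalization $X$ has genus $(r-1)(N-1)-1$. The map $\lambda:X\to\mathbb P^1$ has degree $r$, with simple branch points over $\beta_e,\bar\beta_e$ and no others.
\end{lemma}

\begin{proof}
Since $\Delta$ has simple roots, the curve is smooth over finite $\lambda$, has the stated branching, and has no component $\lambda=\mathrm{const}$. Over $\lambda=\infty$ it is described by (\ref{Pi}). If it split into curves of bidegrees $(N_1,r_1)$ and $(N_2,r_2)$, their intersection number would be $N_1r_2+N_2r_1\ge N\ge2$. One node cannot account for this. The genus follows from the Riemann-Hurwitz formula.
\end{proof}

\section{Explicit solutions}

We first describe finite-gap solutions without reference to $\lambda$. The positivity condition used here is the one familiar from \cite{Dub,Vin}.

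Let $X$ be a compact Riemann surface of genus $h\ge1$ with an antiholomorphic involution $\tau$. Suppose that $X$ is \emph{dividing}: the fixed points of $\tau$, called real points, separate it into two halves $X_+$ and $\tau X_+$. Choose distinct real points $P_1,\dots,P_r$, $r\ge2$. Near $P_j$ choose a real function $z_j$ with a simple pole at $P_j$ and with $\im z_j>0$ in $X_+$.

A line bundle $\cL$ of degree $h-1$ is \emph{positive} if it has an isomorphism $\cL\otimes\overline{\tau^*\cL}\to K_X$, written $\psi\chi^\dagger$, such that $\psi\psi^\dagger\ge0$ along the oriented boundary $\partial X_+$. For a holomorphic section $\psi$, Cauchy's theorem gives $\int_{\partial X_+}\psi\psi^\dagger=0$. So a positive bundle has no nonzero holomorphic section. Fix meromorphic sections $\sigma_j$ near $P_j$ with $\sigma_j\sigma_j^\dagger=dz_j$. They have simple poles.

Put $\vartheta_j=(xq_j^x+yq_j^y+tq_j^t)(z_j)$. Let $\cL(x,y,t)$ be the bundle obtained from $\cL$ by multiplying the holomorphic sections near each $P_j$ by $e^{\I\vartheta_j}$. It is positive because $\vartheta_j$ is real. By the Riemann-Roch theorem it has a unique meromorphic section $\psi_j$, holomorphic away from $P_j$, such that near each $P_k$
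\begin{equation}\label{G}
\psi_j=G_{jk}\,e^{\I\vartheta_k}\sigma_k,\qquad G_{jk}=\delta_{jk}+\frac{\I Q_{jk}}{z_k}+O(z_k^{-2}).
\end{equation}
We call
\begin{equation}\label{fg}
u=2Q_{12},\qquad v_1=2\partial_xQ_{11},\qquad v_2=2\partial_xQ_{22}
\end{equation}
a \emph{finite-gap solution} of genus $h$. It does not depend on $P_3,\dots,P_r$. That it solves (\ref{DS}) will follow from Theorem \ref{thm:converse}.

Choose a canonical basis $\mathsf a_\nu,\mathsf b_\nu$ of $H_1(X)$ in which the $\mathsf a_\nu$ are the cycles $c-\tau c$, with $c$ running over a basis of $H_1(\overline X_+,\partial X_+)$. Modulo the $\mathsf a$-cycles, the $\mathsf b_\nu$ form a basis of $H_1(X_+)$. Let $\omega=(\omega_\nu)$ be the holomorphic differentials with $\oint_{\mathsf a_\nu}\omega_{\nu'}=2\pi\I\delta_{\nu\nu'}$. Let $\Theta$ be the corresponding theta function, which has periods $2\pi\I\Z^h$ \cite{Fay}.

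Given real polynomials $q_j$ without constant terms, let $dp$ be the differential with principal parts $dq_j(z_j)$ at $P_j$, no other poles, and zero $\mathsf a$-periods. By uniqueness it is real. Hence $\im p$ is single valued on $X_+$ and can be taken to vanish on the boundary. For
\[
\gamma\in\Gamma=H_1(\overline X_+,\{P_1,\dots,P_r\})\cong\Z^{h+r-1}
\]
define the \emph{wave number} $w(\gamma)=\int_\gamma dp$. At an end point $P_j$, the value of $p$ means the value of $p-q_j(z_j)$. The wave numbers are real. We write $w^s$ for those belonging to $q^s$.

\begin{lemma}\label{lem:theta}
Let $W=xw^x+yw^y+tw^t$, and let $\gamma_{jk}$ be a path in $\overline X_+$ from $P_j$ to $P_k$, $j\ne k$. There are constants $Z_0\in\C^h$, $C_{jk}$ and $C_j$ such that, with $Z=Z_0+\I(W(\mathsf b_\nu))_\nu$,
\begin{equation}\label{theta}
\begin{gathered}
Q_{jk}=C_{jk}\frac{\Theta(Z+\int_{\gamma_{jk}}\omega)}{\Theta(Z)}\,e^{\I W(\gamma_{jk})},\\
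v_1=C_1+\partial_x(\partial_x+\partial_y)\ln\Theta(Z),\qquad
v_2=C_2+\partial_x(\partial_x-\partial_y)\ln\Theta(Z).
\end{gathered}
\end{equation}
The denominator has no zero on $\R^3$. If $Tw^s(\Gamma)\subset2\pi\Z$, then all these functions have period $T$ in the variable $s$.
\end{lemma}

\begin{proof}
Let $\psi_j^0$ be $\psi_j$ at the origin. It has $h$ zeros. By Riemann's theorem these are the zeros of $\Theta(Z_0+\int_{P_j}^P\omega)$, where $Z_0$ is the point of the Jacobian determined by $\cL$.

Let $p$ be the normalized integral with principal parts $\vartheta_k$, with its constant chosen so that $p-\vartheta_j$ vanishes at $P_j$. Multiplication by $e^{\I p}$ shows that $\cL(x,y,t)$ corresponds to the point $Z$. This bundle has no sections, so $\Theta(Z)\ne0$. The expression
\[
\psi_j^0(P)\,\frac{\Theta(Z+\int_{P_j}^P\omega)\,\Theta(Z_0)}{\Theta(Z_0+\int_{P_j}^P\omega)\,\Theta(Z)}\,e^{\I p(P)}
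\]
is single valued and has the properties which define $\psi_j$. Its expansion at $P_k$ gives $Q_{jk}$.

By the bilinear relations, the normalized differential with principal part $dz_j$ has the $\mathsf b$-periods $-\omega/d(1/z_j)$, evaluated at $P_j$. The expansion at $P_j$ therefore shows that $2Q_{11}$ and $2Q_{22}$ differ from $(\partial_x\pm\partial_y)\ln\Theta(Z)$ by affine functions of $x,y,t$. The last assertion follows from (\ref{theta}).
\end{proof}

Call a real meromorphic function on $X$ a \emph{Herglotz function} if its imaginary part is positive in $X_+$. Its poles are real and simple, and it has no real critical point.

\begin{lemma}\label{lem:rec}
Let $\lambda$ be a Herglotz function with poles $P_1,\dots,P_r$, and take $z_j=\lambda$. Let $-\mu$ be a Herglotz function with poles $R_1,\dots,R_N$, such that the $\lambda_\alpha=\lambda(R_\alpha)$ are finite and distinct. Suppose that $\mu=a_j+\Omega_j/\lambda+\cdots$ at $P_j$, with $a_j$ as in Section 2 and $\Omega_1\ne\Omega_2$. Then (\ref{fg}) is generated by the Neumann system with these $A$ and $\Lambda$, and (\ref{ufg}) holds with $Q$ from (\ref{G}).
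\end{lemma}

\begin{proof}
Put $\psi=(\psi_1,\dots,\psi_r)^T$ and $\Pi=\psi\psi^\dagger/d\lambda$. The matrix of differentials $\Pi\,d\lambda$ is holomorphic away from the $P_j$. So the sum of $\Pi$ over a fibre of $\lambda$ is an entire function of $\lambda$. It tends to $I$ at infinity by (\ref{G}), and hence equals $I$. Since $r$ matrices of rank at most one add up to $I$, they form a complete set of projections. Near $P_j$ we get $\Pi=GE_jG^{-1}$, where $G=(G_{jk})$.

Let $L(\lambda)$ be the sum of $\mu\Pi$ over the fibre. It is rational and tends to $A$ at infinity. Its poles are the $\lambda_\alpha$, with residues $\rho_\alpha\Pi(R_\alpha)$, where $\rho_\alpha=\mathrm{res}_{R_\alpha}\mu\,d\lambda>0$. Choose frames $\varsigma_\alpha$ of $\cL$ near $R_\alpha$ with $\varsigma_\alpha\varsigma_\alpha^\dagger=d\lambda$. Then $L$ has the form (\ref{L}), with
\[
\phi_\alpha=\sqrt{\rho_\alpha}\,(\psi/\varsigma_\alpha)(R_\alpha).
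\]
Expanding $L$ at infinity gives $\Phi\Phi^*=\diag(\Omega_j)+\I[Q,A]$. Hence $\Phi\in S$, and its eigenprojections are $\Pi_j=GE_jG^{-1}$.

By (\ref{U}), we have
\begin{equation}\label{Gs}
G_s+\I G\diag(q^s)-U^sG=O(1/\lambda).
\end{equation}
So the components of $\psi_s-U^s\psi$ are holomorphic sections of $\cL(x,y,t)$, and they vanish. Evaluating at $R_\alpha$ gives the equations of Theorem \ref{thm:H}. The left side of (\ref{Gs}) is now zero. For $s=x$, the diagonal of its $\lambda^{-1}$ term gives $\partial_xQ_{11}=ff^*$ and $\partial_xQ_{22}=gg^*$.
\end{proof}

\begin{theorem}\label{thm:direct}
Let $(\Lambda,\Phi)\in\cS^\circ$. The solution with this initial value is a finite-gap solution on the curve $X$ of Lemma \ref{lem:curve}, with $z_j=\lambda$. Thus $u,f,g,v_1,v_2$ are given by (\ref{ufg}) and (\ref{theta}), and the wave numbers depend only on the covering $(X,\lambda)$ with its numbered poles.
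\end{theorem}

\begin{proof}
The matrix $L$ is Hermitian for real $\lambda$, and $\im L\le0$ for $\im\lambda>0$. So $\tau(\lambda,\mu)=(\bar\lambda,\bar\mu)$ makes $X$ a dividing curve, on which $\lambda$ and $-\mu$ are Herglotz functions. There is one pole of $\mu$ over each $\lambda_\alpha$. Thus the hypotheses of Lemma \ref{lem:rec} on $\lambda$ and $\mu$ hold.

Let $\Pi(P)$ be the eigenprojection of $L$ at $P\in X$. We claim that $\Pi\,d\lambda$ is holomorphic and nowhere zero away from the $P_j$. At real points this holds because $\Pi$ is an orthogonal projection. At the other points,
\[
\Pi\,d\lambda=\det(\lambda-\Lambda)\,\mathrm{adj}(\mu-L)\,d\lambda/\cP_\mu .
\]
Since the curve is smooth there, the adjugate is nonzero and $d\lambda/\cP_\mu$ is holomorphic and nonzero.

The columns of $\Pi$ span a line bundle $\mathcal E\subset X\times\C^r$, whose fibre at $P_j$ is the $j$th coordinate axis. Regard the coordinate functions on $\mathcal E$ as meromorphic sections $\psi_j^0$ of $\cL=\mathcal E^{-1}(-P_1-\dots-P_r)$. The only pole of $\psi_j^0$ is $P_j$. Since $\Pi(\tau P)=\Pi(P)^*$, the formula $\psi_j^0\psi_k^{0\dagger}=\Pi_{jk}\,d\lambda$ defines an isomorphism $\cL\otimes\overline{\tau^*\cL}\to K_X$. It makes $\cL$ positive.

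Take $\sigma_j=\psi_j^0/\sqrt{\Pi_{jj}}$. Lemma \ref{lem:rec} gives a trajectory whose Lax matrix at the origin is $L$. Its initial value differs from $\Phi$ only by the phases of the columns, and these do not affect $u,f,g$.
\end{proof}

A solution generated by a Neumann system has $v_1,v_2\ge0$. A converse must therefore allow the gauge symmetry
\begin{equation}\label{gauge}
(u,v_1,v_2)\mapsto\big(e^{2\I(\kappa_1+\kappa_2)t}u,\ v_1+\kappa_1,\ v_2+\kappa_2\big)
\end{equation}
of (\ref{DS}), where $\kappa_1,\kappa_2$ are real constants.

\begin{theorem}\label{thm:converse}
Every finite-gap solution is taken by some transformation (\ref{gauge}) to a solution generated by a Neumann system. The sum $\kappa_1+\kappa_2$ can be any sufficiently large number.
\end{theorem}

\begin{proof}
Start with only the two points $P_1,P_2$, so that $\Gamma\cong\Z^{h+1}$. For a real point $R$, choose $z_R$ in the same way as the $z_j$, with $z_{P_j}=z_j$. Let $p_R$ be the normalized integral with the single principal part $z_R$, and let $w_R\in\mathrm{Hom}(\Gamma,\R)$ be its wave numbers. By the maximum principle, $\im p_R>0$ in $X_+$.

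The convex cone generated by the $w_R$ with $R\ne P_1,P_2$ is the whole space. The argument follows Ahlfors \cite{Ahl}. Otherwise there is a nonzero $\gamma\in\Gamma\otimes\R$ with $w_R(\gamma)\ge0$ for all such $R$. By the bilinear relations, $w_R(\gamma)$ is the value at $R$ of $\omega_\gamma/d(-1/z_R)$. Here $\omega_\gamma$ is a nonzero combination of the $\omega_\nu$ and the normalized differential of the third kind with poles $P_1,P_2$. So $\omega_\gamma\ge0$ along $\partial X_+$. It would change sign at a simple pole, so it is holomorphic. Cauchy's theorem then gives $\omega_\gamma=0$, a contradiction.

Hence finitely many $w_R$ span the space positively, and every vector is a combination of them with strictly positive coefficients. This property survives small displacements of the points and the addition of further points.

Choose $P_3,\dots,P_r$ and $\rho_j>0$ so that $\lambda=p_{P_1}+p_{P_2}+\sum_{j\ge3}\rho_jp_{P_j}$ has zero wave numbers. Then $\lambda$ is a Herglotz function with the same constant term at $P_1$ and $P_2$. After subtracting that constant,
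\[
\lambda=z_j-\frac{\kappa_j}{2z_j}+O(z_j^{-2})\qquad(j=1,2).
\]
Replacing $z_j$ by $\lambda$ changes $\vartheta_1$ by $2\kappa_1t-\kappa_1(x+y)/(2z_1)$, and $\vartheta_2$ by $-2\kappa_2t-\kappa_2(x-y)/(2z_2)$. We have omitted constant multiples of $t/z_j$ and terms $O(z_j^{-2})$, which do not affect (\ref{fg}). By (\ref{G}), the solution is changed by (\ref{gauge}). For $\rho>0$ the function $\lambda-\rho/\lambda$ is again a Herglotz function, and using it adds $2\rho$ to each $\kappa_j$.

It remains to find $\mu$. Choose $N\ge2h+r+1$ real points $R_\alpha$, with finite and distinct values of $\lambda$, such that the $w_{R_\alpha}$ span positively. Consider the affine space of real functions $\mu$ with at most simple poles at the $R_\alpha$ and with $\mu(P_1)=\mu(P_2)=1$. Those for which $-\mu$ is a Herglotz function with all $N$ poles form a nonempty open subset. Since $N-r-2\ge2h-1$, the Riemann-Roch theorem shows that $a_3,\dots,a_r,\Omega_1,\Omega_2$ are independent functions on this space. A generic $\mu$ in the open subset therefore satisfies the hypotheses of Lemma \ref{lem:rec}.
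\end{proof}

\section{Periodic solutions}

By Lemma \ref{lem:theta}, we have to make the wave numbers commensurable. We first compute them for coverings whose branch points are close to the real axis.

Take a connected graph without loops, with vertices $1,\dots,r$ and oriented edges $e$. Let $\iota_{je}$ be $1$ if $e$ starts at $j$, $-1$ if $e$ ends at $j$, and $0$ otherwise. Put
\[
d_{ee'}=\sum_j\iota_{je}\iota_{je'},\qquad \hat q_e=\sum_j\iota_{je}q_j .
\]
Choose distinct real $c_e$ and small $\epsilon_e>0$. Take $r$ copies of the $\lambda$-sphere. For each edge $e$, cut the two corresponding sheets along the vertical slit with ends $c_e\pm2\I\sqrt{\epsilon_e}$, and join them crosswise.

The result is a dividing curve on which $\lambda$ is a Herglotz function. We take $P_j$ to be the point at infinity of sheet $j$, and $z_j=\lambda$. The loops around the slits generate the $\mathsf a$-cycles. Let $\gamma_e$ be the path in $\overline X_+$ which follows the edge $e$ from one point at infinity to the other, through the upper end of the slit. The $\gamma_e$ form a basis of $\Gamma$.

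The next lemma is a variant of the plumbing expansions of \cite{Fay,HN}, with the branch points as parameters.

\begin{lemma}\label{lem:slit}
The wave numbers $w_e=w(\gamma_e)$ extend analytically in $(c,\epsilon)$ to $\epsilon=0$, and
\begin{equation}\label{slit}
w_e=\hat q_e(c_e)-\epsilon_e\hat q_e''(c_e)+\sum_{e'\ne e}d_{ee'}\frac{\epsilon_{e'}\hat q'_{e'}(c_{e'})}{c_e-c_{e'}}+O(|\epsilon|^2).
\end{equation}
\end{lemma}

\begin{proof}
We look for $p$ on sheet $j$ in the form $q_j+\sum_e\iota_{je}\chi_e$, where $\chi_e$ is holomorphic outside slit $e$ and vanishes at infinity. The $\mathsf a$-periods of $dp$ are then zero.

Near slit $e$, the sum of the values of $p$ on its two sheets is holomorphic. Their difference is $D_e+2\chi_e$, where
\[
D_e=\hat q_e+\sum_{e'\ne e}d_{ee'}\chi_{e'}
\]
is holomorphic near $c_e$. Put $\varrho_e=\sqrt{(\lambda-c_e)^2+4\epsilon_e}\sim\lambda-c_e$. Suppose that $D_e+2\chi_e-w_e$ is $\varrho_e$ times a holomorphic function, for some constant $w_e$. Then $dp$ is holomorphic on $X$ near the slit, and $w(\gamma_e)=w_e$. By Cauchy's formula, this holds if
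\begin{equation}\label{jump}
2\chi_e(\lambda)=w_e-\frac{\varrho_e(\lambda)}{2\pi\I}\oint\frac{D_e(\xi)\,d\xi}{\varrho_e(\xi)(\lambda-\xi)},\qquad
w_e=\frac1{2\pi\I}\oint\frac{D_e(\xi)\,d\xi}{\varrho_e(\xi)} .
\end{equation}
The contour is a fixed small circle around the slit, and $\lambda$ lies outside it.

Regard (\ref{jump}) as a linear equation for $(\chi_e)$, in the Banach space of bounded holomorphic functions outside slightly larger disjoint discs. Its right side is analytic in $(c,\epsilon)$, and gives $\chi_e=0$ when $\epsilon=0$. For small $\epsilon$ the Neumann series therefore converges, and the solution is analytic. Expanding $\varrho_e^{\pm1}$ in $\epsilon_e$ gives
\[
\chi_e=\frac{\epsilon_eD_e'(c_e)}{\lambda-c_e}+O(|\epsilon|^2),\qquad
w_e=D_e(c_e)-\epsilon_eD_e''(c_e)+O(|\epsilon|^2).
\]
Substituting $D_e$ yields (\ref{slit}).
\end{proof}

Now let $m=1$. The genus is $2N-3$, and $\Gamma$ has rank $M=2N-1$. After a local choice of a basis of $\Gamma$, the pair $(w^x,w^y)$ is a map from $\cS^\circ$ to $\R^{4N-2}$.

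\begin{theorem}\label{thm:double}
Let $m=1$, $N\ge2$ and $T_1,T_2>0$.

(1) The map $(w^x,w^y)$ is a submersion on a dense open subset of $\cS$.

(2) The set of $(\Lambda,\Phi)$ for which $u,v_1,v_2,f,g$ have periods $nT_1$ in $x$ and $nT_2$ in $y$, for some positive integer $n$ and all $t$, is dense in $\cS$.

(3) There are points of $\cS^\circ$ for which this holds with $n=1$.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the space of pairs $(X,\lambda)$ in which $\lambda$ is a Herglotz function of degree three with $M$ simple branch points over distinct points $\beta_e$ of the upper half plane. The $\beta_e$ are local coordinates on $\mathcal H$, and the wave numbers are real analytic in them.

The space $\mathcal H$ is connected. A point of it is given by the $\beta_e$ and the monodromy of $X_+$. The monodromy is an $M$-tuple of transpositions generating $S_3$, up to conjugation. Since $M$ is odd, their product is a transposition, which we may fix by conjugation. By Kluitmann's theorem \cite{Klu} (see also \cite{MP}), the braid group acts transitively on the tuples of transpositions of given length and given product which generate a symmetric group.

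Let $w^{(k)}$ be the wave numbers for $q_j=\delta_{jk}\lambda$. Then
\[
w^{(1)}+w^{(2)}+w^{(3)}=0,\qquad w^x=w^{(1)}+w^{(2)},\qquad w^y=w^{(1)}-w^{(2)}.
\]
So the rank of $(w^x,w^y)$ on $\mathcal H$ does not depend on the numbering of the poles. We show that it equals $2M=\dim\mathcal H$ at one point.

Use Lemma \ref{lem:slit} with three vertices, numbered modulo $3$. Say that an edge has type $k$ if it goes from $k+1$ to $k+2$. For such an edge, the pair $(w_e^x,w_e^y)$ is an invertible linear transform of $(w_e^{(k+1)},w_e^{(k)})$. By (\ref{slit}),
\[
w_e^{(k+1)}=c_e+O(|\epsilon|),\qquad w_e^{(k)}=\sum_{e'}B_{ee'}\epsilon_{e'}+O(|\epsilon|^2).
\]
Here $B_{ee'}=\pm1/(c_e-c_{e'})$ if $e'$ has type $k\pm1$, and $B_{ee'}=0$ if $e'$ has type $k$. The matrix $B$ is symmetric. At $\epsilon=0$, the Jacobian of these functions with respect to $(c,\epsilon)$ is $\det B$.

For three edges, one of each type, $\det B=2B_{12}B_{23}B_{31}\ne0$. Suppose that a graph has a nonsingular matrix $B'$. Add edges $e,e'$ of types $1$ and $2$, and let $c_{e'}\to c_e$. Only $B_{ee'}=B_{e'e}$ becomes unbounded, so
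\[
(c_e-c_{e'})^2\det B\to-\det B'.
\]
By induction, $\det B\ne0$ can be achieved for every odd $M\ge3$. The Jacobian is then nonzero for small positive $\epsilon_e$, where $(c,\epsilon)$ are coordinates on $\mathcal H$.

By analyticity, $(w^x,w^y)$ is a local diffeomorphism on a dense open subset of $\mathcal H$. By Lemma \ref{lem:generic}(2), the map $\cS^\circ\to\mathcal H$ is a submersion, and hence open, on a dense open set. This proves (1).

A submersion is open, so the data with $T_1w^x,T_2w^y\in2\pi\mathbb Q^M$ are dense. Theorem \ref{thm:direct} and Lemma \ref{lem:theta} give (2).

For (3), replace $(\Lambda,\Phi)$ by $(n\Lambda,\sqrt n\,\Phi)$. This replaces $L(\lambda)$ by $L(\lambda/n)$ and $u$ by $nu(nx,ny,n^2t)$, and it rescales the other functions in the same variables.
\end{proof}

With more components there is room to control the time frequencies as well.

\begin{theorem}\label{thm:triple}
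Let $h\ge1$ and $T_1,T_2,T_3>0$.

(1) Every finite-gap solution of genus $h$ is a limit, uniformly with all derivatives on compact sets, of finite-gap solutions of genus $h$ which have periods $nT_1,nT_2,nT_3$ in $x,y,t$. The positive integer $n$ depends on the approximating solution.

(2) There are finite-gap solutions of genus $h$ which have periods $T_1,T_2,T_3$ and are generated by Neumann systems.
\end{theorem}

\begin{proof}
Put $\ell=h+1$. We use the wave numbers on $H_1(\overline X_+,\{P_1,P_2\})\cong\Z^\ell$. They depend only on $X,P_1,P_2$ and on $z_1,z_2$ modulo $O(z_j^{-2})$. We first find a family in which $(w^x,w^y,w^t)$ has rank $3\ell$.

Take the graph with edges $1,\dots,\ell$ from vertex $1$ to vertex $2$, and one edge $\ell+k$ from vertex $1$ to vertex $k+2$ for each $k=1,\dots,\ell$. The curve has genus $h$, and $\gamma_1,\dots,\gamma_\ell$ form a basis of the above group. For $e\le\ell$, formula (\ref{slit}) gives
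\begin{align*}
w_e^x&=\sum_{k=1}^\ell\frac{\epsilon_{\ell+k}}{c_e-c_{\ell+k}}+O(|\epsilon|^2),\\
w_e^y&=2c_e+4\sum_{e'\le\ell,\ e'\ne e}\frac{\epsilon_{e'}}{c_e-c_{e'}}+\cdots,\\
w_e^t&=-4c_e^2+8\epsilon_e-16\sum_{e'\le\ell,\ e'\ne e}\frac{c_{e'}\epsilon_{e'}}{c_e-c_{e'}}+\cdots.
\end{align*}
The dots stand for terms linear in $\epsilon_{\ell+1},\dots,\epsilon_{2\ell}$ and terms $O(|\epsilon|^2)$. Consequently
\[
w_e^t+(w_e^y)^2=8\epsilon_e+16\sum_{e'\le\ell,\ e'\ne e}\epsilon_{e'}+\cdots.
\]
Differentiate $(w^y,\ w^t+(w^y)^2,\ w^x)$ with respect to $(c_1,\dots,c_\ell)$, $(\epsilon_1,\dots,\epsilon_\ell)$ and $(\epsilon_{\ell+1},\dots,\epsilon_{2\ell})$. At $\epsilon=0$ the Jacobian matrix is block triangular, with diagonal blocks
\[
2I,\qquad 16\,\mathbf 1\mathbf 1^T-8I,\qquad \Big(\frac1{c_e-c_{\ell+k}}\Big)_{e,k},
\]
where $\mathbf 1=(1,\dots,1)^T$. The second block has the eigenvalues $-8$ and $16\ell-8$, and the third is a Cauchy matrix. So the rank is $3\ell$ for small positive $\epsilon$.

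To reach every topological type of real curve, we complexify. Let $\mathcal T$ be the bundle over the Teichm\"uller space of genus $h$ curves with two points whose fibre consists of the pairs $(z_1,z_2)$ modulo $O(z_j^{-2})$. It is a connected complex manifold. Fix a canonical homology basis and a path from $P_1$ to $P_2$ on the reference surface. The integrals of the three normalized differentials over the $\mathsf b$-cycles and this path define a holomorphic map $\mathcal T\to\C^{3\ell}$.

Every symplectic change of homology basis is induced by a homeomorphism fixing the two points. So any real data can be marked in such a way that the $\mathsf a$-cycles are those of Section 4. The holomorphic map then gives the wave numbers, up to an integral change of basis. By the computation above, one of its $3\ell\times3\ell$ minors is not identically zero.

Near given real data, the real data of the same type are the fixed points of an antiholomorphic involution of $\mathcal T$. They form a totally real submanifold of maximal dimension. A nonzero holomorphic function cannot vanish on an open part of such a submanifold. Hence $(w^x,w^y,w^t)$ is a real submersion on a dense open subset of it. The given data are therefore a limit of real data with $T_1w^x,T_2w^y,T_3w^t\in2\pi\mathbb Q^\ell$.

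The bundle can be carried along. The map $\cL\mapsto\cL\otimes\overline{\tau^*\cL}\otimes K_X^{-1}$ takes values in the real part of the Jacobian. Its differential is $v\mapsto v+\bar v$, which is onto. By the implicit function theorem, $\cL$ extends continuously to the nearby real curves, together with an isomorphism $\cL\otimes\overline{\tau^*\cL}\to K_X$. A constant factor makes $\psi\psi^\dagger$ real on the boundary. Its sign on each boundary circle persists, so these bundles are positive. By Lemma \ref{lem:theta}, the corresponding solutions are periodic and converge as stated. This proves (1).

Finite-gap solutions of genus $h$ exist, by Theorem \ref{thm:direct} with $N=2$ and $m=h$. Take a periodic one from (1), and replace $z_j$ by $nz_j$. The solution becomes $nu(nx,ny,n^2t)$, with $v_1,v_2$ rescaled accordingly, and has periods $T_1,T_2,T_3$. Now apply Theorem \ref{thm:converse} with $(\kappa_1+\kappa_2)T_3\in\pi\Z$. The transformation (\ref{gauge}) then preserves these periods.
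\end{proof}

Since $\cS^\circ$ is dense and the flows depend smoothly on the data, Theorems \ref{thm:direct} and \ref{thm:triple} give the following.

\begin{corollary}
Every solution generated by a Neumann system, including every solution obtained in \cite{ZMZ}, is a limit of solutions of (\ref{DS}) periodic in $x$, $y$ and $t$. The convergence is uniform with all derivatives on compact sets.
\end{corollary}

\begin{remark}
The eigenvalues $\lambda_\alpha$ vary in Theorem \ref{thm:double}, and we make no density claim for fixed $\Lambda$. In Theorem \ref{thm:triple}(2), the numbers $m$ and $N$ are those supplied by Theorem \ref{thm:converse}, and the trajectory need not lie in $\cS^\circ$.
\end{remark}

\section{Example: Two-dimensional waves for $N\ge3$}

In the solution of \cite{ZMZ} for $N=2$, the functions $|u|^2,v_1,v_2$ depend on one linear combination of $x,y,t$. We check that this restriction disappears for $N\ge3$.

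Let $m=1$ and $a_3=0$. Take $\Phi_1$ with no zero entry, and $\Phi_2,\Phi_3$ of order $\delta$. By (\ref{constr}) and Theorem \ref{thm:H}, up to terms $O(\delta^2)$,
\begin{align*}
f&=\ip{\Phi_3}{\Phi_1},& f_x&=\I\ip{\Phi_3}{\Lambda\Phi_1}-\I\Omega_1f,\\
u&=\frac{2\I}{\Omega_1}\ip{\Phi_2}{\Lambda\Phi_1},&
u_y&=-\frac4{\Omega_1}\ip{\Phi_2}{\Lambda^2\Phi_1}-\frac{2\I}{\Omega_1}\ip{\Phi_1}{\Lambda\Phi_1}u.
\end{align*}
For $N\ge3$ the vectors $\Phi_1,\Lambda\Phi_1,\Lambda^2\Phi_1$ are linearly independent. So the leading terms of $f,f_x,u,u_y$ can be prescribed freely, while $\Phi_2\perp\Phi_1$. By (\ref{xy}), $u_x=O(\delta^2)$. Hence
\[
\frac{\partial(|u|^2,v_1)}{\partial(x,y)}=-(|u|^2)_y\,v_{1,x}+O(\delta^5),
\]
and the first term can be made a nonzero multiple of $\delta^4$.

This Jacobian is analytic in the data. It is therefore nonzero at the origin for a dense open set of data with $\Omega_1>\Omega_2$. On the other component the same holds with $v_2$ in place of $v_1$. For every $N\ge3$, the doubly periodic data of Theorem \ref{thm:double} thus remain dense if we also require that $(|u|^2,v_1,v_2)$ is not a line wave.

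Whether the systems with $m=1$ have triply periodic solutions of arbitrarily large genus remains open.

\end{document}
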